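\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rt}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{On the Complexity of Recognizing\\ Nonblocking Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A switching network is nonblocking if it can connect its inputs to its outputs by disjoint paths on demand. In 1962, Bene\v{s} distinguished three forms of this property: strictly nonblocking, wide-sense nonblocking, and rearrangeable. We determine the complexity of recognizing each of them. Our main result is that recognizing wide-sense nonblocking networks is EXPTIME-complete. This holds for networks of depth two. If directed cycles are allowed, it also holds for networks with only five inputs and four outputs. As a consequence, no polynomial-time algorithm routes calls in all wide-sense nonblocking networks, without any complexity assumption. If calls never hang up, the recognition problem becomes PSPACE-complete. We prove this by showing that it is PSPACE-complete to decide whether a bipartite graph admits on-line matching up to a given size. Finally, from depth three on, recognition is $\Pi^p_2$-complete for rearrangeable networks and coNP-complete for strictly nonblocking networks. At depth two, these two problems are coNP-complete and polynomial-time solvable, respectively.
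\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{switching network}, a call between an input and an output is served by a path, and simultaneous calls need vertex-disjoint paths. A call is \emph{blocked} if both of its terminals are idle, but every path between them meets a path that is already in use. The design of networks that avoid blocking goes back to the work of Clos~\cite{Clos} and Bene\v{s}~\cite{Benes62,Benes65} on telephone exchanges. Overviews of the field can be found in~\cite{Pippenger,Hwang}.

Bene\v{s}~\cite{Benes62} separated three ways in which a network can avoid blocking. It is \emph{strictly nonblocking} if no call is ever blocked, however the earlier calls were routed. It is \emph{wide-sense nonblocking} if some routing rule avoids blocking forever, while calls arrive and hang up in any order. It is \emph{rearrangeable} if every set of calls with distinct terminals can be served when it is known in advance. A natural fourth notion lies between the last two. We call a network \emph{incrementally nonblocking} if some routing rule avoids blocking as long as no call hangs up.

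Most research on these notions asks how small a network with the property can be. In this paper, we ask how hard it is to tell whether a given network has the property. For concentrators and superconcentrators, where the pairing of inputs and outputs is not prescribed, Blum, Karp, Vornberger, Papadimitriou, and Yannakakis~\cite{Blum} proved coNP-completeness in 1981. To our knowledge, the corresponding question for wide-sense nonblocking and for rearrangeable networks has remained open. The wide sense is the most elusive case. Bene\v{s} characterized it by the existence of a family of safe states, and this family may have exponential size. It is natural to look for a criterion that can be checked efficiently.

\textbf{Our results.}
We show that there is no such criterion: recognizing wide-sense nonblocking networks is EXPTIME-complete (Theorem~\ref{thm:wide}). By the time hierarchy theorem, the problem therefore has no polynomial-time algorithm. Table~\ref{tab:results} classifies all four notions for every depth of at least two. (At depth one, each notion just requires an arc from every input to every output.) The PSPACE entry comes from a result of independent interest on on-line matching in bipartite graphs (Theorem~\ref{thm:matching}).

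\begin{table}[ht]
\centering
\begin{tabular}{l|ll}
 & depth $2$ & depth $d\ge 3$, or unrestricted\\ \hline
strictly nonblocking (Theorem~\ref{thm:strict}) & P & coNP\\
rearrangeable (Theorem~\ref{thm:rearr}) & coNP & $\Pi^p_2$\\
incrementally nonblocking (Theorem~\ref{thm:matching}) & PSPACE & PSPACE\\
wide-sense nonblocking (Theorem~\ref{thm:wide}) & EXPTIME & EXPTIME
\end{tabular}
\caption{Complexity of the recognition problems. Every entry other than P denotes completeness for that class.}
\label{tab:results}
\end{table}

One may hope that the difficulty comes from the large number of simultaneous calls. Our most involved result shows that this is not the only cause. In networks that may contain directed cycles, the wide-sense problem is EXPTIME-complete already for five inputs and four outputs (Theorem~\ref{thm:few}), and the proof never needs more than two calls at a time. In contrast, rearrangeability belongs to NP for any fixed number of terminals.

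Finally, even a guarantee that a network is wide-sense nonblocking does not make it easy to operate. We prove that no routing algorithm that works for all such networks can place even the first call in polynomial time (Theorem~\ref{thm:routing}).

\subsection{Related literature}

The closest earlier work is that of Blum et al.~\cite{Blum}. The hardness of rearrangeability at depth two is a direct consequence of their result, and we include it only to complete the table. Dai~\cite{Dai} studied the recognition of strictly nonblocking concentrators and generalized concentrators.

Feldman, Friedman, and Pippenger~\cite{FFP} showed that sufficiently strong expansion implies the wide-sense property, and used this to obtain small wide-sense nonblocking networks. Efficient routing is known for specially constructed networks~\cite{ALM,BZ}. On-line matching up to a given size was studied by Musatov, Romashchenko, and Shen~\cite{MRS} in connection with Kolmogorov complexity, and by Bauwens and Zimand~\cite{BZ}. These works provide constructions and sufficient conditions, whereas we consider an arbitrary given graph.

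Our proofs use several known tools. The result for depth two rests on the EXPTIME-completeness of the existential pebble game, due to Kolaitis and Panttaja~\cite{KP}; see also~\cite{Berkholz}. The $\Pi^p_2$-hardness proof adds a quantifier to the truth-setting ring from the classic reduction to three-dimensional matching~\cite{GJ}. Lifting NP-hardness proofs in this manner has been developed systematically by Gr\"une and Wulf~\cite{GW}. In the case of few terminals, we use an idea of Fortune, Hopcroft, and Wyllie~\cite{FHW}: two paths that run through a chain of gadgets in opposite directions keep each other from leaving the chain. We apply it to six chains arranged in a ring, of which at most two are occupied at any time.

\medskip
Section~\ref{sec:def} contains the definitions. Section~\ref{sec:static} treats strictly nonblocking and rearrangeable networks, and Section~\ref{sec:online} treats the two notions that involve a routing rule. Few terminals are the subject of Section~\ref{sec:few}, and the lower bound for routing follows in Section~\ref{sec:routing}. Section~\ref{sec:conclusion} lists open questions.

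\section{Problem formulation}\label{sec:def}

A \emph{network} $N$ is a finite directed graph with two disjoint vertex sets $I$ and $O$. The vertices in $I$ are the \emph{inputs} and have no incoming arcs. The vertices in $O$ are the \emph{outputs} and have no outgoing arcs. Inputs and outputs are called \emph{terminals}. A \emph{call} is a pair $(i,o)\in I\times O$, and a \emph{route} for this call is a simple directed $i$-$o$-path. Note that a route contains no terminals other than its ends. The network has \emph{depth} $d$ if every route has at most $d$ arcs. All networks that we construct outside Section~\ref{sec:few} are acyclic.

A \emph{state} is a set of pairwise vertex-disjoint routes. A call is \emph{admissible} in a state $S$ if $S$ uses neither of its terminals. A family $\F$ of states is \emph{extendable} if $\emptyset\in\F$ and, for every $S\in\F$ and every call that is admissible in $S$, this call has a route $P$ with $S\cup\{P\}\in\F$. The family is \emph{safe} if it is extendable and closed under taking subsets. The network is
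\begin{itemize}
\item \emph{strictly nonblocking} if the family of all states is extendable,
\item \emph{wide-sense nonblocking} if it has a safe family,
\item \emph{incrementally nonblocking} if it has an extendable family,
\item \emph{rearrangeable} if every set of calls with pairwise distinct terminals is served by some state.
\end{itemize}
Each of these properties implies the next. The two middle ones can be described by a game that starts in the empty state. The \emph{caller} places admissible calls, and the \emph{router} must serve each of them by a route that is disjoint from the current ones. The network is incrementally nonblocking if the router can always do so. It is wide-sense nonblocking if this remains true when the caller may also hang up calls, which removes their routes.

In the four \emph{recognition problems}, a network is given explicitly and one has to decide whether it has the respective property. Completeness always refers to polynomial-time many-one reductions.

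\subsection{General insights}

We begin with the upper bounds, which hold for arbitrary networks.

\begin{lemma}\label{lem:upper}
The recognition problem is in coNP for strictly nonblocking networks, in $\Pi^p_2$ for rearrangeable networks, in PSPACE for incrementally nonblocking networks, and in EXPTIME for wide-sense nonblocking networks.
\end{lemma}

\begin{proof}
Given a state and a call, a reachability test shows whether the call is blocked. This gives the first claim. The second claim follows from the quantifiers in the definition. The game without hang-ups ends after at most $|I|$ rounds, so its game tree can be searched in polynomial space.

For the last claim, note that a state is determined by its set of arcs. We list all states in exponential time. Then we repeatedly delete a state if one of its subsets has been deleted, or if it has no remaining extension for some admissible call. No member of a safe family is ever deleted. If any states remain at the end, they form a safe family.
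\end{proof}

In a reduction, only some of the calls have an intended meaning. The next lemma disposes of the others. For a set $\C$ of calls, we define the four properties \emph{relative to $\C$} by allowing only calls from $\C$ to be requested.

\begin{lemma}\label{lem:bypass}
Let $N^+$ arise from $N$ by adding the arc $(i,o)$ for every call $(i,o)\notin\C$. Then $N^+$ has one of the four properties if and only if $N$ has the same property relative to $\C$.
\end{lemma}

\begin{proof}
A new arc is a route by itself and lies on no other route. Hence the calls in $\C$ have the same routes in both networks, and each property of $N^+$ implies the relative property of $N$.

Conversely, an admissible call outside $\C$ can always be served by its direct arc. A direct arc occupies only two terminals, so it never obstructs a route of an admissible call. This settles the strict and the rearrangeable case. In the other two cases, take an extendable or safe family relative to $\C$ and keep only the states that serve calls from $\C$. Adding to these states any direct arcs for calls outside $\C$ with idle, pairwise distinct terminals gives the required family for $N^+$.
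\end{proof}

It therefore suffices to prove hardness relative to a set $\C$ of our choice.

We also use the following construction twice. Let $G$ be a bipartite graph with left side $L$ and right side $R$, and let $K\le |L|$. The network $N(G,K)$ has $K$ inputs, each with an arc to every vertex of $R$. Its outputs are the vertices of $L$, and all edges of $G$ are directed from $R$ to $L$. This network has depth two. Serving a call to the output $\ell\in L$ amounts to matching $\ell$ to a free neighbor in $G$.

\section{Strictly nonblocking and rearrangeable networks}\label{sec:static}

For both notions of this section, depth two leads to bipartite matching problems, and a third layer raises the complexity by one level.

\begin{theorem}\label{thm:strict}
Strictly nonblocking networks of depth two can be recognized in polynomial time. For depth three, the problem is coNP-complete.
\end{theorem}

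\begin{proof}
Consider a call $(i,o)$ without a direct arc in a network of depth two. Let $M$ be the set of middle vertices of its routes. The call can be blocked if and only if some state covers $M$ and avoids $i$ and $o$. This happens exactly if the vertices of $M$ can be matched to distinct in-neighbors in $I\setminus\{i\}$ and also to distinct out-neighbors in $O\setminus\{o\}$. Both conditions can be tested in polynomial time.

For depth three, we reduce from the complement of monotone satisfiability~\cite{GJ}, where every clause has only positive or only negative literals. Let $\C$ consist of a single call $(i,o)$. We build the network as follows.
\begin{itemize}
\item For each positive clause $C$ and each variable $x$ in $C$, create a vertex $u_{x,C}$ with an arc from $i$ and an arc to a private output. Add $|C|-1$ inputs, each with arcs to all these vertices of $C$.
\item For each negative clause $C$ and each variable $x$ in $C$, create a vertex $v_{x,C}$ with an arc to $o$ and an arc from a private input. Add $|C|-1$ outputs, each with arcs from all these vertices of $C$.
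\item For each variable $x$, add all arcs of the form $(u_{x,C},v_{x,C'})$.
\end{itemize}
A state avoiding $i$ and $o$ blocks $(i,o)$ if and only if, for each $x$, it covers all vertices $u_{x,C}$ or all vertices $v_{x,C}$. Such a state leaves at least one vertex of every clause uncovered, since the clause has only $|C|-1$ inputs or outputs. Set $x$ to false exactly if all $u_{x,C}$ are covered. Then the variable of an uncovered vertex satisfies its clause, so the formula is satisfiable.

Conversely, take a satisfying assignment. Using routes with two arcs, we can cover all $u_{x,C}$ with $x$ false and all $v_{x,C}$ with $x$ true, because these are at most $|C|-1$ vertices per clause. This blocks $(i,o)$.
\end{proof}

\begin{theorem}\label{thm:rearr}
Recognizing rearrangeable networks is coNP-complete for depth two and $\Pi^p_2$-complete for depth three.
\end{theorem}

\begin{proof}
At depth two, a given set of calls can be served if and only if the calls without a direct arc can be matched to distinct middle vertices. Hence the problem is in coNP. It is coNP-hard to decide, given a bipartite graph $G$ and a number $K$, whether every set of at most $K$ left vertices can be matched~\cite{Blum}. This condition says that $N(G,K)$ is rearrangeable.

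For depth three, we reduce from the $\Pi^p_2$-complete problem of deciding a formula $\forall X\,\exists Y\,\varphi$, where $\varphi$ is a conjunction of clauses $C_1,\dots,C_m$ with $m\ge1$~\cite{Stockmeyer,Wrathall}. For each variable $x$ and each $j\in\mathbb{Z}_{m+1}$, create an input $p_{x,j}$, an output $q_{x,j}$, inner vertices $a_{x,j},\ell^0_{x,j},\ell^1_{x,j}$, and the two routes
\[
p_{x,j}\to a_{x,j+b}\to \ell^b_{x,j}\to q_{x,j}\qquad (b\in\{0,1\}).
\]
We say that such a route has \emph{value} $b$. For $x\in X$, split $q_{x,0}$ into two outputs, one for each of the two routes. For each clause $C_j$, create an input $p_j$, an inner vertex $a_j$, and an output $q_j$. Whenever setting $x=b$ satisfies $C_j$, add the route
\[
p_j\to a_j\to\ell^{1-b}_{x,j}\to q_j .
\]
Let $\C$ be the set of calls served by the displayed routes. These calls have no further routes.

It suffices to consider maximal sets of calls in $\C$ with distinct terminals. Such a set contains one call at every input. Its only freedom is the choice of an output for $p_{x,0}$ for each $x\in X$, so it corresponds to an assignment $\alpha$ of $X$.

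Suppose that a state serves this set. If the route at $p_{x,j}$ has value $1$, it occupies $a_{x,j+1}$, so the route at $p_{x,j+1}$ has value $1$ as well. Thus all routes of $x$ have the same value, and we obtain an assignment extending $\alpha$. The route of $C_j$ uses a vertex $\ell^{1-b}_{x,j}$, which is available only if $x$ has value $b$. So the assignment satisfies $\varphi$. Conversely, a satisfying extension of $\alpha$ gives disjoint routes in the same way. Hence the network is rearrangeable relative to $\C$ if and only if the formula is true.
\end{proof}

\section{Incrementally and wide-sense nonblocking networks}\label{sec:online}

\subsection{PSPACE-completeness without hang-ups}

A bipartite graph admits \emph{on-line matching up to size $K$} if the router wins the following game. The caller requests $K$ distinct left vertices, one at a time. The router must immediately and permanently match each of them to a free neighbor. This holds if and only if $N(G,K)$ is incrementally nonblocking.

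The difficulty in simulating a quantified formula is that the caller may request vertices in any order. We impose an order by deadlines. Each variable gadget offers the router a way out, but this way out is safe only if the caller has too few requests left to exploit it. A caller who is late therefore gains nothing from the gadget.

\begin{theorem}\label{thm:matching}
It is PSPACE-complete to decide whether a given bipartite graph admits on-line matching up to a given size $K$. Consequently, recognizing incrementally nonblocking networks is PSPACE-complete, even for depth two.
\end{theorem}

\begin{proof}
Containment follows from Lemma~\ref{lem:upper}. For hardness, we reduce from the PSPACE-complete problem of deciding a formula $Q_1x_1\cdots Q_nx_n\,\varphi$ with $\varphi$ in conjunctive normal form~\cite{GJ}. We assume that $\varphi$ has a clause, that no clause is empty, and that no variable occurs twice in a clause. Put
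\[
d_i=1+2+\dots+i,\qquad M=d_n+2n,\qquad K=d_n+M .
\]
For each $i$, there are two right vertices $r_i^0,r_i^1$, called \emph{value vertices}. The graph has two kinds of gadgets.
\begin{itemize}
\item A \emph{block} of level $i$ has $i$ left vertices, called its \emph{members}. Each member is adjacent to a private \emph{pool} of $i-1$ right vertices, to a private \emph{reserve} of $K-d_i$ right vertices, and to the \emph{targets} of the block. There are $K-d_i$ further left vertices, called \emph{fillers}, which are adjacent exactly to the reserve. If $x_i$ is existential, there is one block of level $i$, with targets $r_i^0$ and $r_i^1$. If $x_i$ is universal, there are two, one with target $r_i^0$ and one with target $r_i^1$.
\item For a clause $C$, let $T_C$ be the set of all $r_i^b$ such that $x_i=b$ does not satisfy $C$. Thus $|T_C|=2n-|C|$. The \emph{trap} of $C$ has $M$ left vertices. Each of them is adjacent to $T_C$ and to a private pool of $M-n+|C|-1$ right vertices.
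\end{itemize}
A trap has exactly $M+n-1$ neighbors. Its pool has size at least $M-n=K/2>d_n$.

First, assume that the formula is false. For $i=1,\dots,n$, the caller requests all members of a block of level $i$. If $x_i$ is universal, the block is chosen by a winning strategy of the universal player. If the router matches a member to the reserve, the caller requests all $K-d_i$ fillers of that block and wins within $K$ requests. Otherwise some member is matched to a target $r_i^b$, and we set $x_i=b$ for one such target. After $d_n$ requests, the assignment falsifies a clause $C$. So at least $n$ vertices of $T_C$ are occupied. The caller now requests all $M$ vertices of the trap of $C$, which has at most $M-1$ free neighbors, and wins.

Now assume that the formula is true. The router matches fillers to their reserve. It matches members and trap vertices to their pool as long as possible. When the last member of a block of level $i$ is requested, we call the block \emph{punctual} if at most $d_i$ non-fillers have been requested so far, including this one.

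If the block is not punctual, the router matches the last member to the reserve. Fewer than $K-d_i$ fillers are then requested in the whole game, so the reserve is large enough for this member and all requested fillers. If the block is punctual, the router matches the last member to a target. The targets are free, because no trap has exhausted its pool yet and different blocks have different targets. If $x_i$ is existential and the earlier punctual blocks are exactly one of each level $1,\dots,i-1$, the target is chosen by a winning strategy of the existential player. Otherwise it is chosen arbitrarily.

\emph{Claim.} At most $n$ blocks are punctual. If exactly $n$ are, they have the levels $1,\dots,n$ and are completed in this order.

\emph{Proof of the claim.} For every $j\le n$, the levels of all punctual blocks of level at most $j$ sum to at most $d_j$. This is seen at the moment when the last of them is completed. Let $l_1\le l_2\le\cdots$ be the levels of all punctual blocks. If $s$ were the first index with $l_s<s$, then $l_1,\dots,l_s\le s-1$ and $l_1+\dots+l_s>d_{s-1}$, a contradiction. Hence $l_s\ge s$ for all $s$, and there are at most $n$ punctual blocks. If there are $n$, the bound $d_n$ on their sum gives $l_s=s$ for all $s$. Suppose that $i$ is the smallest level whose punctual block is completed after a punctual block of higher level. At that moment, the blocks of the levels $1,\dots,i$ and one more block are complete. Thus more than $d_i$ members have been requested, contrary to punctuality. This proves the claim.

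It remains to serve trap vertices whose pool is exhausted. Since pools have size at least $K/2$, this concerns at most one trap, say that of $C$. The router uses any free vertex of $T_C$. As the trap has $M+n-1$ neighbors, this can fail only if blocks occupy at least $n$ vertices of $T_C$. By the claim, these vertices describe a full assignment in which the existential player has followed a winning strategy. But they all lie in $T_C$, so the assignment falsifies $C$. This is impossible, and hence the router wins.
\end{proof}

\subsection{EXPTIME-completeness with hang-ups}

A \emph{slot system} consists of slots $1,\dots,k$, a nonempty set of \emph{questions} for each slot, a set of \emph{answers} for each question, and a symmetric \emph{clash} relation between answers in different slots. All these sets are pairwise disjoint and explicitly listed. A \emph{position} is a clash-free set of answers with at most one answer per slot. A \emph{winning family} is a nonempty family of positions that is closed under subsets and has the following property: each member can be extended, within the family, by an answer to any given question of a slot in which it has no answer.

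We need the following theorem of Kolaitis and Panttaja~\cite{KP}. In the \emph{existential $k$-pebble game} on relational structures $A$ and $B$, Spoiler repeatedly lifts a pair of pebbles or places a free pebble on an element of $A$. Duplicator places the matching pebble on $B$, and wins if the pebbled pairs always form a partial homomorphism. If $k$ is part of the input, deciding the winner is EXPTIME-complete, even if all relations are unary or binary.

This game is a slot system. The slots are the pebbles, of which at most $|A|$ are needed. The questions of each slot are the elements $a$ of $A$, and the answers are the one-element partial homomorphisms $a\mapsto b$. Two answers clash if their union is not a partial homomorphism. Hence it is EXPTIME-hard to decide whether a slot system has a winning family.

At depth two, a route has only one inner vertex, so it cannot intersect the routes of all clashing answers. We enforce clashes by a threat instead. One extra input can inspect any clashing pair, and its call is blocked if both answers are in use.

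\begin{lemma}\label{lem:slots}
From a slot system, one can construct in polynomial time a network of depth two and a set $\C$ of calls such that the network is wide-sense nonblocking relative to $\C$ if and only if the system has a winning family.
\end{lemma}

\begin{proof}
The inputs are $0,1,\dots,k$. For each answer, there are two middle vertices, called its \emph{copies}. The set $\C$ consists of two kinds of calls.
\begin{itemize}
\item For each question $q$ of slot $j$, there is an output $o_q$ and a \emph{question call} $(j,o_q)$. We add the route $j\to u\to o_q$ for each copy $u$ of an answer to $q$.
\item For each pair $u,v$ of copies of two clashing answers, there is an output $o_{uv}$ and an \emph{inspection call} $(0,o_{uv})$. We add the routes $0\to u\to o_{uv}$ and $0\to v\to o_{uv}$.
\end{itemize}
These calls have no other routes.

For the ``if'' direction, let $\mathcal H$ be a winning family. Let $\F$ consist of all states that serve only calls from $\C$ and whose question routes use a set of answers belonging to $\mathcal H$. This family contains $\emptyset$ and is closed under subsets. For an admissible question call, $\mathcal H$ provides an answer. Only an inspection route can occupy one of its copies, and there is at most one such route. So a copy is free. If an inspection call $(0,o_{uv})$ is admissible, the state has only question routes. Their answers do not clash, so $u$ or $v$ is free. Hence $\F$ is safe relative to $\C$.

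For the ``only if'' direction, let $\F$ be safe relative to $\C$. Consider the states in $\F$ that consist of question routes. Their answer sets are clash-free, since otherwise an admissible inspection call would be blocked. These answer sets inherit closure under subsets and the extension property from $\F$. Thus they form a winning family.
\end{proof}

Together with Lemmas~\ref{lem:upper} and~\ref{lem:bypass}, this proves the following.

\begin{theorem}\label{thm:wide}
Recognizing wide-sense nonblocking networks is EXPTIME-complete, even for depth two.
\end{theorem}

\section{Case of few terminals}\label{sec:few}

In Theorem~\ref{thm:wide}, the state of the game is spread over many short routes. We now store it in a single long route.

\begin{theorem}\label{thm:few}
Recognizing wide-sense nonblocking networks is EXPTIME-complete for networks with five inputs and four outputs, where directed cycles are allowed.
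\end{theorem}

We first describe the idea. The network consists of six long lanes, arranged in a ring. The caller walks around the ring by repeatedly placing the call of the next lane and hanging up the previous one. Each new route has to avoid the old one, and this forces the router to carry out a computation. Two obstacles have to be overcome. Routes could change lanes at shared vertices. Moreover, the caller could walk backwards, and could then make different choices than on the way forward. We deal with the second obstacle in Section~\ref{sec:strips} and with the first in Section~\ref{sec:lanes}.

\subsection{Strip systems}\label{sec:strips}

A \emph{strip system} consists of nonempty finite sets $D_0,\dots,D_n$ with $n\ge2$ and of a relation $R_{i,i'}\subseteq D_i\times D_{i'}$ for each ordered pair with $|i-i'|=1$. The pair $(0,1)$ is an exception: it has two relations $R^0_{0,1}$ and $R^1_{0,1}$.

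An \emph{even row} $x$ assigns a value $x_i\in D_i$ to every even index $i$. \emph{Odd rows} $y$ are defined likewise. We write $y\to x$ if $(y_i,x_{i'})\in R_{i,i'}$ for all odd $i$ and adjacent $i'$. For $\beta\in\{0,1\}$, we write $x\to_\beta y$ if $(x_i,y_{i'})\in R_{i,i'}$ for all even $i$ and adjacent $i'$, where $R^\beta_{0,1}$ is used for the pair $(0,1)$.

Let $\X$ and $\Y$ be nonempty sets of even and odd rows, respectively. The pair $(\X,\Y)$ is
\begin{itemize}
\item \emph{forward closed} if each $y\in\Y$ has an $x\in\X$ with $y\to x$, and each $x\in\X$ has, for both $\beta$, a $y\in\Y$ with $x\to_\beta y$;
\item \emph{backward closed} if each $x\in\X$ has a $y\in\Y$ with $y\to x$, and each $y\in\Y$ has, for both $\beta$, an $x\in\X$ with $x\to_\beta y$.
\end{itemize}

\begin{lemma}\label{lem:strip}
Let $L$ be a language in EXPTIME. From a word $w$, one can construct in polynomial time a strip system with the following properties. If $w\in L$, some pair is both forward and backward closed. If $w\notin L$, no pair is forward closed.
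\end{lemma}

\begin{proof}
EXPTIME equals alternating polynomial space~\cite{CKS}. So let $L$ be decided by an alternating one-tape machine that uses polynomial space and halts on every branch. We give each configuration two successors, numbered $0$ and $1$, where a halting configuration is its own successor. Choose $m$, polynomial in $|w|$, such that configurations are words of length $m$ and every branch halts within $2^m-1$ steps.

We attach the usual restarting clock. A \emph{timed word} is a pair $(C,\tau)$ of a configuration and an $m$-bit counter, written on two tracks. Define relations $\vdash_0$ and $\vdash_1$ as follows. For $\tau<2^m-1$, let $(C,\tau)\vdash_\beta(C',\tau+1)$ if $C'$ is a successor of $C$, where $C'$ must be successor number $\beta$ if $C$ is universal. Let $(C,2^m-1)\vdash_\beta(C_{\mathrm{init}},0)$ if $C$ is an accepting halting configuration. A set $W$ of timed words is \emph{closed} if each of its words has a $\vdash_\beta$-successor in $W$ for both $\beta$.

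A nonempty closed set exists if and only if $w\in L$. Indeed, if $w\in L$, take the timed words that are reachable from $(C_{\mathrm{init}},0)$ under an accepting strategy. Conversely, a nonempty closed set contains $(C_{\mathrm{init}},0)$, since the counter keeps increasing until it is reset. Downward induction on the counter shows that the machine accepts from every configuration in the set.

Both relations are recognized by a nondeterministic automaton of polynomial size that reads two words of length $m$ in parallel. It checks the format of the words, the increment, and the machine step, or else the reset. We use one automaton with two initial states $q_0,q_1$, which accepts $\vdash_\beta$ when started in $q_\beta$. A transition $(q,a,b,q')$ leads from $q$ to $q'$ and reads $a$ in the first word and $b$ in the second.

Put $n=2m$. For $1\le p\le m$, let $D_{2p}$ be the set of pairs of a letter and a state, and let $D_{2p-1}$ be the set of transitions. In $D_{2m-1}$, we keep only transitions into accepting states. The values in $D_1$ carry an additional \emph{flag} from $\{0,1\}$. Finally, let $D_0=\{\{0\},\{1\},\{0,1\}\}$. The relations impose exactly the following conditions.
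\begin{itemize}
\item In a step $y\to x$, a transition $y_{2p-1}=(q,a,b,q')$ requires $x_{2p}=(b,q')$. If $p\ge2$, it also requires that $x_{2p-2}$ has state $q$. If $y_1$ has flag $1$, then $x_0=\{0,1\}$.
\item In a step $x\to_\beta y$, the first letter of $y_{2p-1}$ must be the letter of $x_{2p}$. If $\beta\in x_0$, then $y_1$ must start in $q_\beta$ and have flag $1$.
\end{itemize}
The letters of an even row form its \emph{word}.

Suppose that $(\X,\Y)$ is forward closed. Let $W$ be the set of words of all $x\in\X$ with $x_0=\{0,1\}$. Take any $x\in\X$ and any $\beta\in x_0$, and choose $x\to_\beta y\to x'$ within $(\X,\Y)$. The second step makes the transitions of $y$ fit together. Hence $y$ is an accepting run from $q_\beta$ on the words of $x$ and $x'$. Moreover, $y_1$ has flag $1$, so the word of $x'$ lies in $W$. This shows that $W$ is nonempty and closed, and thus $w\in L$.

Conversely, let $w\in L$, and let $W$ be a minimal nonempty closed set. The words of $W$ that have a predecessor in $W$ form a nonempty closed set, so every word of $W$ has such a predecessor. Let $\Y$ consist of all accepting runs from $q_0$ or $q_1$ on two words of $W$, with either flag. Let $\X$ consist of all $x$ with $y\to x$ for some $y\in\Y$.

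Every $y\in\Y$ has a successor with $x_0=\{0,1\}$. Every $x\in\X$ has its word in $W$, so it has a $\to_\beta$-successor with flag $1$ for both $\beta$. Hence the pair is forward closed. Every $x\in\X$ has a predecessor by definition. Finally, let $y\in\Y$ and $\beta$ be given. Some run in $\Y$ with flag $0$ has the first word of $y$ as its second word. This run has a successor $x$ with $x_0=\{1-\beta\}$, and then $x\to_\beta y$. Hence the pair is backward closed.
\end{proof}

\subsection{Construction of the network}\label{sec:lanes}

Let a strip system be given. We use six \emph{lanes}, indexed modulo $6$. Each lane is a copy of the real line, running from west to east. A \emph{cell} has a closed interval in one lane, called its \emph{span}, and a set of \emph{options}. A \emph{contact} joins two options of cells in consecutive lanes, at a point that lies in both spans. For an integer $c$, \emph{column} $c$ is the interval $[c-\frac13,c+\frac13]$. A cell \emph{covers} some columns if its span is their convex hull.

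Let $\lambda(i)=0$ for odd $i$ and $\lambda(i)=3$ for even $i$. We create the following cells.
\begin{itemize}
\item For each index $i$, a \emph{variable cell} in lane $\lambda(i)$ covers the columns $4i-2,\dots,4i+2$. It has one option for each value in $D_i$.
\item For each ordered pair $(i,i')$ with $i'=i+\varepsilon$ and $\varepsilon=\pm1$, a \emph{check cell} in lane $\lambda(i)+5$ covers the columns $4i+\varepsilon$ and $4i+2\varepsilon$. It has one option for each value in $D_{i'}$.
\end{itemize}
These cells are connected by wires. A \emph{wire} at a point $z$ leads from a \emph{source} option in some lane $j$ to a \emph{target} option in lane $j+h+1$. It has one \emph{wire cell} with span $\{z\}$ in each of the lanes $j+1,\dots,j+h$. A wire cell has a \emph{lower} and an \emph{upper} option. Contacts at $z$ join the source to the first lower option, each upper option to the next lower option, and the last upper option to the target. For each check cell $(i,i')$ with $i'=i+\varepsilon$, we add two groups of wires.
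\begin{itemize}
\item For each $(u,v)\in(D_i\times D_{i'})\setminus R_{i,i'}$, a \emph{long wire} with $h=4$ lies in column $4i+\varepsilon$. It leads from option $u$ of variable cell $i$ to option $v$ of the check cell. For the pair $(0,1)$, we do this for both relations, and call the wires of $R^\beta_{0,1}$ the \emph{$\beta$-wires}.
\item For all distinct $v',v\in D_{i'}$, a \emph{short wire} with $h=1$ lies in column $4i+2\varepsilon$. It leads from option $v'$ of variable cell $i'$ to option $v$ of the check cell.
\end{itemize}
All wires are placed at distinct points. Table~\ref{tab:layout} lists the contents of the columns. It shows that the spans in each lane are pairwise disjoint.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc}
lane & column $4i$ & column $4i+\varepsilon$ & column $4i+2\varepsilon$\\ \hline
$\lambda(i)+5$ & & check $(i,i')$ & check $(i,i')$\\
$\lambda(i)+4$ & & long wires of $(i,i')$ & short wires of $(i,i')$\\
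$\lambda(i)+3$ & & long wires of $(i,i')$ & variable $i'$\\
$\lambda(i)+2$ & & long wires of $(i,i')$ & check $(i',i)$\\
$\lambda(i)+1$ & & long wires of $(i,i')$ & short wires of $(i',i)$\\
$\lambda(i)$ & variable $i$ & variable $i$ & variable $i$
\end{tabular}
\caption{The cells between an index $i$ and its neighbor $i'=i+\varepsilon$.}
\label{tab:layout}
\end{table}

We group the cells into seven \emph{tracks}. For $j=1,\dots,5$, track $j$ consists of all cells of lane $j$. Track $0^\beta$ consists of all cells of lane $0$ except those of the $(1-\beta)$-wires. The cells in which the tracks $0^0$ and $0^1$ differ lie in column $1$, to the west of all other cells of lane $0$.

We now define the graph. Each cell has a western and an eastern \emph{junction} vertex, and consecutive cells of a track share a junction. In particular, the tracks $0^0$ and $0^1$ merge at the western junction of variable cell $1$. Each contact is a vertex. Each option becomes a path between the two junctions of its cell. This path contains one private inner vertex and the contacts of the option, in their order along the lane. It is directed eastwards in even lanes and westwards in odd lanes.

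Each track has its own \emph{western terminal}, which is joined to its westernmost junction by an arc in the direction of the lane. This gives four inputs and three outputs. The easternmost junctions of the even lanes have arcs to a common output $t$. A common input $s$ has arcs to the easternmost junctions of the odd lanes. The network has polynomial size, five inputs, and four outputs.

The set $\C$ has one call for each track. It joins the western terminal of the track to $t$ or $s$. Two of these calls have distinct terminals exactly if their lanes have different parity. We then call them \emph{compatible}. A \emph{support} consists of a nonempty set $\Rt_\gamma$ of routes for each $\gamma\in\C$, such that, for all compatible $\gamma$ and $\gamma'$, each route in $\Rt_\gamma$ is disjoint from some route in $\Rt_{\gamma'}$.

\begin{lemma}\label{lem:support}
The network is wide-sense nonblocking relative to $\C$ if and only if it has a support.
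\end{lemma}

\begin{proof}
Given a safe family $\F$ relative to $\C$, let $\Rt_\gamma$ consist of the routes $P$ for $\gamma$ with $\{P\}\in\F$. This is a support. Given a support, take all states whose routes belong to it. This family is closed under subsets, and states with at most one route can be extended as required. A state with two routes occupies both $s$ and $t$, so no call in $\C$ is admissible in it.
\end{proof}

A route for the call of a track is \emph{regular} if it consists of its two terminal arcs and one option of each cell of the track. We say that it \emph{selects} these options. The network has many other routes, but the router cannot afford to use them.

\begin{lemma}\label{lem:regular}
Every route in a support is regular.
\end{lemma}

\begin{proof}
We read each route starting from its western terminal. Thus routes of odd lanes are read against the direction of the arcs. In this reading, a route traverses options of its own lane eastwards and options of the two neighboring lanes westwards.

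We prove the following statement for all cells $c$, by induction on the eastern end of the span: every route in the support whose track contains $c$ begins with its terminal arc, followed by one option of each cell of its track up to and including $c$.

Let $P$ be such a route. By induction, $P$ has this form up to the western junction of $c$. There it enters an option $o$ of $c$. Suppose that $P$ does not follow $o$ to its end. Then it changes at some contact to an option $o'$ of a cell $c'$ in a neighboring lane, and moves westwards along $o'$. There are two cases.

\emph{Case 1}: $P$ leaves $o'$ at another contact. Options of wire cells have only one contact, so $c'$ is a variable cell or a check cell. All contacts of $o'$ lead to distinct wire cells in one and the same lane, which is lane $1$ or lane $4$. This is the lane of $c$. Hence $P$ enters an option of a wire cell of its own track, to the west of $c$. That option has no further contact, so $P$ continues to the eastern junction of this wire cell. But $P$ has already visited that junction, which contradicts the simplicity of $P$.

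\emph{Case 2}: $P$ follows $o'$ to the western junction of $c'$. Choose a track containing $c'$. Its call is compatible with that of $P$, so the support has a route $P'$ for this track that is disjoint from $P$. The spans of $c$ and $c'$ intersect. Therefore every cell preceding $c'$ on this track ends strictly to the west of the eastern end of $c$. By induction, or by its terminal arc if there is no such cell, $P'$ contains the western junction of $c'$. This contradicts the disjointness of $P$ and $P'$.

So $P$ follows $o$ to the eastern junction of $c$. After the last cell of its track, $P$ can only continue to $t$ or $s$.
\end{proof}

\subsection{EXPTIME-completeness}

Two regular routes in consecutive lanes are disjoint if and only if no contact has both of its options selected. Regular routes in the opposite lanes $j$ and $j+3$ are always disjoint. With these facts, we can compare supports with closed pairs.

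\begin{proof}[Proof of Theorem~\ref{thm:few}]
By Lemmas~\ref{lem:upper}, \ref{lem:bypass}, \ref{lem:strip}, and~\ref{lem:support}, it suffices to prove two statements: a support yields a forward closed pair, and a pair that is forward and backward closed yields a support.

First, let a support be given. Its routes are regular by Lemma~\ref{lem:regular}. In the variable cells, a route of lane $0$ selects an odd row, and a route of lane $3$ selects an even row. Let $\Y$ and $\X$ be the sets of rows that are selected by routes in the support.

Consider a wire, and one route for each of its lanes, including those of its source and its target. Assume that these routes pass through the cells of the wire and that consecutive ones are disjoint. If the source is selected, the first wire cell must use its upper option. So must all later ones, and hence the target is not selected.

Let $y\in\Y$ be selected by $P_0$. Successively choose routes $P_1,\dots,P_5$ in the lanes $1,\dots,5$ from the support, each disjoint from the previous one. Let $x\in\X$ be the row of $P_3$. Consider a check cell $(i,i')$ with odd $i$, and let $v$ be the option that $P_5$ selects in it. The short wires force $v=x_{i'}$, and the long wires force $(y_i,v)\in R_{i,i'}$. Therefore $y\to x$. Given $x\in\X$ and $\beta$, we argue in the same way along the tracks $3,4,5,0^\beta,1,2$. Since track $0^\beta$ contains the cells of the $\beta$-wires, we obtain a $y\in\Y$ with $x\to_\beta y$. Thus $(\X,\Y)$ is forward closed.

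Second, let $(\X,\Y)$ be forward and backward closed. Say that a row $r$ \emph{chooses} option $v$ of variable cell $i$, or of a check cell $(i'',i)$, if $r_i=v$. Let $r\in\X\cup\Y$, and let $\lambda\in\{0,3\}$ be the lane of its variable cells. We define regular routes as follows.
\begin{itemize}
\item For each predecessor $r^-\in\X\cup\Y$ of $r$, the route $P_\lambda(r^-,r)$ selects $r$ in the variable cells. All other cells of lane $\lambda$ are third cells of long wires. In such a cell, it selects the upper option exactly if $r^-$ chooses the source. For $\lambda=0$, we define this route on track $0^\beta$ whenever $r^-\to_\beta r$.
\item Lane $\lambda+1$ contains cells of short wires and first and last cells of long wires. In the first two kinds, the route $P_{\lambda+1}(r)$ selects the upper option exactly if $r$ chooses the source. In the last cell of a long wire, it selects the upper option exactly if $r$ does \emph{not} choose the target.
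\item Lane $\lambda+2$ contains check cells and second cells of long wires. In a check cell, the route $P_{\lambda+2}(r)$ selects the option chosen by $r$. In a wire cell, it selects the upper option exactly if $r$ chooses the source.
\end{itemize}
The rule for the last cells is what makes $P_{\lambda+1}(r)$ independent of the predecessor of $r$.

For any predecessor $r^-$ and successor $r^+$ of $r$, consecutive routes in the sequence
\[
P_\lambda(r^-,r),\quad P_{\lambda+1}(r),\quad P_{\lambda+2}(r),\quad P_{\lambda+3}(r,r^+)
\]
are disjoint. To see this, we go through the contacts. A selected source is never followed by a selected lower option, and the first three cells of a long wire follow the same rule. A short wire uses its upper option only if $r$ chooses its source, and then $r$ does not choose its target. The last cell of a long wire avoids a selected target by definition. Finally, consider the contact between the third and the last cell of a long wire from $u$ to $v$. Both of its options are selected only if $r^-$ chooses $u$ and $r$ chooses $v$. This is impossible, because $(u,v)$ is a forbidden pair and $r^-$ is a predecessor of $r$. Here we use that a route on track $0^\beta$ does not meet the $(1-\beta)$-wires.

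All these routes together form a support. Indeed, $P_\lambda(r^-,r)$ has disjoint partners in both neighboring lanes, given by $r^-$ and $r$. The routes $P_{\lambda+1}(r)$ and $P_{\lambda+2}(r)$ are partners of each other. By backward closure, $P_{\lambda+1}(r)$ has a partner on every track of lane $\lambda$. By forward closure, $P_{\lambda+2}(r)$ has a partner on every track of lane $\lambda+3$. In particular, every track has a route, so partners in opposite lanes exist as well.
\end{proof}

\section{Hardness of routing}\label{sec:routing}

A \emph{routing algorithm} is a deterministic algorithm that receives a network, followed by a sequence of calls and hang-ups, and serves each call when it arrives. We call it \emph{correct} on a network if it never fails there. Its running time includes any preprocessing of the network.

\begin{theorem}\label{thm:routing}
No routing algorithm that is correct on all wide-sense nonblocking networks of depth two serves the first call in time polynomial in the size of the network.
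\end{theorem}

\begin{proof}
Let $L$ be a language in $\mathrm{EXPTIME}\setminus\mathrm{P}$. Since EXPTIME is closed under complement, we can compute from a word $w$ in polynomial time two slot systems $A_0$ and $A_1$, such that $A_1$ has a winning family exactly if $w\in L$, and $A_0$ has one exactly if $w\notin L$. By adding slots with one question, one answer, and no clashes, we give both the same number $k\ge2$ of slots.

We combine them into one system. A question of slot $j$ is a pair $(q_0,q_1)$ of questions of slot $j$ in $A_0$ and $A_1$. Its answers are fresh duplicates of the answers to $q_0$, which have \emph{side} $0$, and of the answers to $q_1$, which have side $1$. Two answers in different slots clash if their sides differ or if their originals clash. The combined system has a winning family, since one may always answer on the side of the system that has one. Hence Lemmas~\ref{lem:slots} and~\ref{lem:bypass} turn it into a wide-sense nonblocking network of depth two.

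We claim that, if a winning family of the combined system uses an answer of side $b$, then $A_b$ has a winning family. Take all members whose answers have side $b$, and replace these answers by their originals. The resulting family is closed under subsets. A nonempty member can be extended as required, because every extension stays on side $b$. For the empty position and a question of slot $j$, we first obtain a singleton of side $b$ in a slot other than $j$, by extending and restricting. We then extend it in slot $j$ and restrict to that slot. This proves the claim.

The states that a correct algorithm reaches under calls from $\C$ and hang-ups form a safe family relative to $\C$. By the proof of Lemma~\ref{lem:slots}, the answer that it uses for a first question call therefore belongs to a winning family. By the claim, the side of this answer tells whether $w\in L$. A polynomial running time would thus give $L\in\mathrm{P}$, a contradiction.
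\end{proof}

\section{Conclusion}\label{sec:conclusion}

We classified the recognition of strictly nonblocking, rearrangeable, incrementally nonblocking, and wide-sense nonblocking networks. In general, these problems are complete for coNP, $\Pi^p_2$, PSPACE, and EXPTIME, respectively, and we determined the smallest depth at which each of these complexities is reached. For the wide sense, neither depth two nor a constant number of terminals makes the problem easier, and routing itself is provably intractable.

Two restrictions are not covered by our proofs. Lemma~\ref{lem:regular} relies on lanes with opposite directions, so the case of \emph{acyclic} networks with a fixed number of terminals remains open. Moreover, Lemma~\ref{lem:slots} relies on the fact that all inspection calls share one input. It therefore does not apply to wide-sense nonblocking concentrators, that is, to on-line matching with deletions, where only the total number of active requests is limited. We do not know whether that problem is EXPTIME-complete as well.

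\begin{thebibliography}{99}

\bibitem{ALM}
S.~Arora, F.~T. Leighton, and B.~M. Maggs.
On-line algorithms for path selection in a nonblocking network.
\emph{SIAM Journal on Computing} 25 (1996), 600--625.

\bibitem{BZ}
B.~Bauwens and M.~Zimand.
Hall-type theorems for fast dynamic matching and applications.
arXiv:2204.01936.

\bibitem{Benes62}
V.~E. Bene\v{s}.
Algebraic and topological properties of connecting networks.
\emph{Bell System Technical Journal} 41 (1962), 1249--1274.

\bibitem{Benes65}
V.~E. Bene\v{s}.
\emph{Mathematical Theory of Connecting Networks and Telephone Traffic}.
Academic Press, 1965.

\bibitem{Berkholz}
C.~Berkholz.
Lower bounds for existential pebble games and $k$-consistency tests.
\emph{Logical Methods in Computer Science} 9(4) (2013).

\bibitem{Blum}
M.~Blum, R.~M. Karp, O.~Vornberger, C.~H. Papadimitriou, and M.~Yannakakis.
The complexity of testing whether a graph is a superconcentrator.
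\emph{Information Processing Letters} 13 (1981), 164--167.

\bibitem{CKS}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
Alternation.
\emph{Journal of the ACM} 28 (1981), 114--133.

\bibitem{Clos}
C.~Clos.
A study of non-blocking switching networks.
\emph{Bell System Technical Journal} 32 (1953), 406--424.

\bibitem{Dai}
H.~K. Dai.
The complexity of deciding strictly non-blocking concentration and generalized-concentration properties.
\emph{International Journal of Foundations of Computer Science} 8 (1997).

\bibitem{FFP}
P.~Feldman, J.~Friedman, and N.~Pippenger.
Wide-sense nonblocking networks.
\emph{SIAM Journal on Discrete Mathematics} 1 (1988), 158--173.

\bibitem{FHW}
S.~Fortune, J.~Hopcroft, and J.~Wyllie.
The directed subgraph homeomorphism problem.
\emph{Theoretical Computer Science} 10 (1980), 111--121.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}.
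W.~H. Freeman, 1979.

\bibitem{GW}
C.~Gr\"une and L.~Wulf.
Completeness in the polynomial hierarchy for many natural problems in bilevel and robust optimization.
arXiv:2311.10540.

\bibitem{Hwang}
F.~K. Hwang.
\emph{The Mathematical Theory of Nonblocking Switching Networks}.
Second edition, World Scientific, 2004.

\bibitem{KP}
P.~G. Kolaitis and J.~Panttaja.
On the complexity of existential pebble games.
In \emph{Computer Science Logic (CSL 2003)}, LNCS 2803, 314--329.

\bibitem{MRS}
D.~Musatov, A.~Romashchenko, and A.~Shen.
Variations on Muchnik's conditional complexity theorem.
\emph{Theory of Computing Systems} 49 (2011), 227--245.

\bibitem{Pippenger}
N.~Pippenger.
Communication networks.
In \emph{Handbook of Theoretical Computer Science}, Volume~A, Elsevier, 1990, 805--833.

\bibitem{Stockmeyer}
L.~J. Stockmeyer.
The polynomial-time hierarchy.
\emph{Theoretical Computer Science} 3 (1976), 1--22.

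\bibitem{Wrathall}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
\emph{Theoretical Computer Science} 3 (1976), 23--33.

\end{thebibliography}

\end{document}
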